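\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\def\R{{\mathbb R}}
\def\HH{{\mathcal H}}
\def\LL{{\mathcal L}}
\def\d{\delta}
\def\e{\varepsilon}
\def\f{\varphi}
\def\s{\sigma}
\def\g{\gamma}
\def\l{\lambda}
\def\k{\varkappa}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}

\begin{document}

\title[Directions spanned by non-flat sets]{Injective projections and directions\\
spanned by non-flat sets of finite length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\k{a}browski asked whether a purely unrectifiable plane set of positive and finite length spans
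almost every direction. We prove that it does, provided that on a subset of positive length the
Jones $\beta$-numbers stay away from zero at small scales. This settles the question for all
uniformly non-flat Ahlfors regular sets, without any self-similarity or homogeneity. The main step
is to show that, outside a set of directions of dimension less than one, a one-to-one projection of
a non-flat measure has a square integrable density. The question remains open for sets whose
$\beta$-numbers have lower limit zero almost everywhere.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a Borel set in $\R^2$. A direction is \emph{spanned} by $E$ if some line in this direction
meets $E$ in at least two points. We write
$$
D(E)=\bigg\{\frac{x-y}{|x-y|}:\ x,y\in E,\ x\ne y\bigg\}\subset S^1 .
$$
For $t\in\R$ put $\pi_t(x)=x_2-tx_1$. Up to a factor, $\pi_t$ is the orthogonal projection along the
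lines of slope $t$. The slope $t$ is not spanned by $E$ exactly when $\pi_t$ is one-to-one on $E$.

If $\dim_HE>1$, then $D(E)$ has full measure by Marstrand's theorem on intersections with lines
\cite{Mar}. Sets of positive and finite length $\HH^1$ form the borderline case. A rectifiable set
may omit a whole arc of directions, but it spans a set of positive measure unless it essentially lies
on a line (Orponen and Sahlsten \cite{OS}). A set $E$ is \emph{purely unrectifiable} if
$\HH^1(E\cap\Gamma)=0$ for every $C^1$ curve $\Gamma$. Such a set of positive length cannot omit an
arc, since it does not lie on a Lipschitz graph. D\k{a}browski \cite[Question 1.15]{D} posed the
following problem.

\smallskip
\emph{Suppose that $E$ is purely unrectifiable and $0<\HH^1(E)<\infty$. Does $D(E)$ have full measure
in $S^1$?}
\smallskip

As noted in \cite{D}, the answer is affirmative for homogeneous sets, by a result of Rossi and
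Shmerkin \cite{RS}. Typical examples are strongly separated self-similar sets generated by
homotheties, for which the dense set $D(E)$ is also closed. In general $D(E)$ need not be closed, see
Proposition \ref{pr74}. For an arbitrary $E$ as above, Orponen, Shmerkin and Wang \cite{OSW} proved
that $\dim_HD(E)=1$. Their theorem does not say whether $D(E)$ has positive measure.

In this paper we answer the question for sets which are non-flat at all small scales. Denote by
$B(x,r)$ the closed disc. For a finite Borel measure $\mu$ consider the following version of the
numbers of Jones \cite{J}:
$$
\beta_\mu(x,r)=\inf_L\frac1{r^2}\int_{B(x,r)}\dist(y,L)\,d\mu(y),
$$
where $L$ runs over all lines. We show that $D(E)$ has full measure as soon as
\begin{equation}\label{f11}
\liminf_{r\to0}\beta_\mu(x,r)>0,\qquad \mu=\HH^1|_E,
\end{equation}
on a set of positive length. Pure unrectifiability does not imply \eqref{f11}, so we do not obtain a
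complete solution of the problem.

The proof relies on two known results. The first is the projection theorem of Besicovitch \cite{B}
(see also \cite[Chapter 18]{M}): if $F$ is a purely unrectifiable Borel set of finite length, then
$\pi_t(F)$ has zero length for almost all $t$. The second is the Furstenberg set estimate of Ren and
Wang \cite{RW}, stated in Section~4.

\medskip
We end this section with the class of measures for which our estimates will be proved. Fix $A\ge1$.
Let $\mu$ be a finite Borel measure in $\R^2$, and let $F$ be a nonempty compact set with
$\diam F\le1$. We call the pair $(F,\mu)$ \emph{admissible} if
\begin{equation}\label{f12}
\mu(B(x,r))\le Ar,\qquad \beta_\mu(x,r)\ge\frac1A\qquad\text{for all }x\in F,\ 0<r\le10 .
\end{equation}
We always write $\nu=\mu|_F$. This class is invariant under magnification. Namely, suppose that
$F'\subset F$ is compact, $\diam F'\le\ell\le1$, and $S(x)=(x-x_0)/\ell$. Then
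\begin{equation}\label{f13}
\text{the pair }\big(S(F'),\,\ell^{-1}\mu\circ S^{-1}\big)\text{ is admissible with the same }A .
\end{equation}

Unless stated otherwise, the positive constants $c,C$ depend only on $A$, and their values may change
at each occurrence. The closed $r$-neighbourhood of a set $X$ is denoted by $X(r)$. We put
$\widehat\nu(\xi)=\int e^{-i\xi\cdot x}\,d\nu(x)$, and $\f_\d(t)=\d^{-1}\f(t/\d)$ for a function
$\f$ on $\R$.

\section{Main results}

For $x_1\ne y_1$ let
$$
t(x,y)=\frac{x_2-y_2}{x_1-y_1}
$$
be the slope of the line through $x$ and $y$. Our first theorem says that the slopes spanned by two
separated parts of a non-flat set are distributed with a density of positive smoothness.

\begin{theorem}\label{th21}
Let $(F,\mu)$ be admissible, and let $U,V$ be Borel subsets of $F$ such that $x_1-y_1\ge1/20$ for all
$x\in U$, $y\in V$. Let $\rho$ be the image of $\nu|_U\times\nu|_V$ under the map
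$(x,y)\mapsto t(x,y)$. Then $\rho$ has a density $f$, and
\begin{equation}\label{f21}
\int_\R|f(t+h)-f(t)|\,dt\le C|h|^\g,\qquad h\in\R,
\end{equation}
where $\g=\g(A)\in(0,1)$.
\end{theorem}

The proof is given in Section~5. It combines an $L^4$ estimate for $\widehat\nu$, obtained in
Section~3, with an estimate for the mass of a typical tube, obtained in Section~4.

By itself, Theorem \ref{th21} only shows that a set of positive measure of directions is spanned. To
pass to almost all directions we apply it at every scale at once. If a slope $t$ is not spanned, then
few pairs of points can have nearly this slope, whatever their distance is. The number of such pairs
controls the $L^2$-norm of the projected measure $\pi_t\nu=\nu\circ\pi_t^{-1}$. Set
$$
G(F)=\{t\in[-1,1]:\ \pi_t\text{ is one-to-one on }F\}.
$$
This is a $G_\d$ set. We put $\|\pi_t\nu\|_2=\infty$ if $\pi_t\nu$ has no density in $L^2(\R)$.

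\begin{theorem}\label{th22}
Let $(F,\mu)$ be admissible, and let $\g$ be as in Theorem \ref{th21}. If $\l$ is a Borel measure
carried by $G(F)$, and $\l(I)\le|I|^{1-\g/2}$ for all intervals $I$, then
\begin{equation}\label{f22}
\int\|\pi_t\nu\|_2^2\,d\l(t)\le C .
\end{equation}
Consequently,
\begin{equation}\label{f23}
\dim_H\{t\in G(F):\ \|\pi_t\nu\|_2=\infty\}\le1-\g/2 .
\end{equation}
\end{theorem}

The connection between $L^2$-norms of projections and the number of pairs in narrow cones is
classical. Chang and Tolsa \cite{CT} used it in the opposite direction, to bound conical energies by
norms of projections.

Together with Besicovitch's theorem, \eqref{f23} gives our main result.

\begin{theorem}\label{th23}
Let $E\subset\R^2$ be a Borel set with $\HH^1(E)<\infty$. Suppose that \eqref{f11} holds on a subset
of $E$ of positive length. Then $D(E)$ has full measure in $S^1$.
\end{theorem}

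Theorems \ref{th22} and \ref{th23} are proved in Section~6. In Section~7 we apply them to Ahlfors
regular sets, self-similar sets and Cantor sets with arbitrary rotations. There we also show that
``almost every direction'' cannot be replaced by ``every direction''.

\section{Estimates for the Fourier transform of a non-flat measure}

In Sections 3--5 the pair $(F,\mu)$ is admissible. Set $\eta=1/(2A^2)$.

\begin{lemma}\label{le31}
For $x\in F$, $0<r\le10$ and every line $L$,
\begin{equation}\label{f31}
\mu\big(B(x,r)\setminus L(\eta r)\big)\ge\frac r{4A}.
\end{equation}
For all $z\in\R^2$ and $0<r\le R$, we have $\nu(B(z,r))\le Cr$, and the set $F\cap B(z,R)$ can be
covered by $CR/r$ discs of radius $r$. Moreover, there is $c_1=c_1(A)>0$ such that every disc of
radius $R$ contains a point at distance at least $c_1R$ from $F$.
\end{lemma}

\begin{proof}
If $L$ misses $B(x,r)$, we replace it by the nearer of the two parallel tangents. This only decreases
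the left hand side of \eqref{f31}. So we may assume that $\dist(y,L)\le2r$ on $B(x,r)$. By
\eqref{f12},
$$
\frac{r^2}A\le\eta r\cdot Ar+2r\,\mu\big(B(x,r)\setminus L(\eta r)\big),
$$
and \eqref{f31} follows. The bound for $\nu$ is immediate from \eqref{f12} and $\diam F\le1$.

In the covering statement we may assume that $R\le1$. Take a maximal $r$-separated subset of
$F\cap B(z,R)$. The discs of radius $r/3$ centered at its points are disjoint, and each has measure at
least $cr$ by \eqref{f31}. They all lie in a disc of radius $3R$ centered on $F$. Hence there are at
most $CR/r$ of them.

It follows that for any $R$ and $r\le R$ the area of $F(r)\cap B(z,R)$ is at most $CRr$. This is less
than $\pi R^2$ if $r=c_1R$ with $c_1$ small.
\end{proof}

On $(\R^2)^k$ we use the distance $\max_i|x_i-y_i|$ and the product measure $\mu^k$. The next lemma is
the usual estimate for neighbourhoods of porous sets.

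\begin{lemma}\label{le32}
Let $Z\subset F^k$, $0<\d\le1$, $0<\tau<1$, $a>0$. Suppose that
$$
\mu^k\big(B(z,r)\setminus Z(\tau r)\big)\ge ar^k\qquad\text{for all }z\in Z,\ \d\le r\le1 .
$$
Then $\mu^k(Z(\d))\le C\d^{\k}$, where $C$ and $\k>0$ depend only on $A,k,\tau,a$.
\end{lemma}

\begin{proof}
Let $\d\le r\le1$. Take a maximal family $z^1,\dots,z^n\in Z$ with mutual distances greater than $2r$.
The balls $B(z^i,r)$ are disjoint and lie in $Z(r)$, while the balls $B(z^i,4r)$ cover $Z(r)$. Thus
$\mu^k(Z(r)\setminus Z(\tau r))\ge nar^k$ and $\mu^k(Z(r))\le n(4Ar)^k$, whence
$$
\mu^k(Z(\tau r))\le\big(1-a(4A)^{-k}\big)\mu^k(Z(r)).
$$
It remains to apply this for $r=1,\tau,\tau^2,\dots$ and to note that $\mu^k(Z(1))\le(2A)^k$.
\end{proof}

\begin{lemma}\label{le33}
There is $\k_0=\k_0(A)>0$ such that $\nu(L(w))\le Cw^{\k_0}$ for every line $L$ and every $w>0$.
\end{lemma}

\begin{proof}
We may assume that $\d:=2w/\eta\le1$. Let $Z=F\cap L(w)$. For $r\ge\d$ we have
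$Z(\eta r/2)\subset L(\eta r)$. By \eqref{f31}, Lemma \ref{le32} applies with $k=1$ and $\tau=\eta/2$.
\end{proof}

The growth condition alone gives the bound $CR$ for the integral in the next lemma, and a segment
shows that this is attained. Non-flatness saves a power of $R$. Improvements of this kind are known in
several settings, see Dyatlov and Zahl \cite{DZ}, Cladek and Tao \cite{ClT}, and Khalil \cite{K}. We
include a short proof in the form that we need. Its idea, that a sum of many non-flat sets fills a
disc, appears in the work of Feng and Wu \cite{FW}.

\begin{lemma}\label{le34}
There is $\k=\k(A)\in(0,1)$ such that for every Borel function $g$ with $|g|\le1$,
\begin{equation}\label{f32}
\int_{|\xi|\le R}|\widehat{g\nu}(\xi)|^4\,d\xi\le CR^{1-\k},\qquad R\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
Fix an odd integer $k=2m-1\ge5$ such that
$$
k\ge\frac2\eta,\qquad \frac{c_1\eta k}3\ge\sqrt k+3 .
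$$
For $z=(z_1,\dots,z_k)\in(\R^2)^k$ write $S(z)=\sum_i\e_iz_i$, where $\e_i=1$ for $i\le m$ and
$\e_i=-1$ for $i>m$. Put $\d=1/R$ and
$$
Z=\{z\in F^k:\ \dist(S(z),F)\le\d\}.
$$
We claim that $Z$ satisfies the assumption of Lemma \ref{le32} with $\tau=1/(2k)$.

Let $z\in Z$ and $\d\le r\le1$. A grid of side $r/(2k)$ divides each disc $B(z_i,r)$ into at most
$36k^2$ pieces of diameter at most $r/k$. Call a piece heavy if its $\mu$-measure is at least
$r/(300Ak^2)$. Choose one point in each heavy piece, and denote the set of these points by $P_i$. The
other pieces have total measure less than $r/(4A)$. So, by \eqref{f31}, for every line $L$ some point
of $P_i$ is at distance at least $(\eta-1/k)r\ge\eta r/2$ from $L$. Hence $\conv P_i$ has width at
least $\eta r$ in every direction, and the set
$$
K=\sum_{i=1}^k\e_i\conv P_i
$$
has width at least $k\eta r$ in every direction. By Blaschke's theorem, a plane convex set of minimal
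width $d$ contains a disc of radius $d/3$. Lemma \ref{le31} now gives a point $q\in K$ with
$\dist(q,F)\ge(\sqrt k+3)r$.

Write $q=\sum_i\e_i\,\mathsf E X_i$, where $X_i$ are independent random points of $P_i$. Since
$|X_i-z_i|\le r$, we have $\mathsf E|\sum_i\e_iX_i-q|^2\le kr^2$. Therefore there are $p_i\in P_i$ with
$\dist(S(p),F)\ge3r$. If each $x_i$ lies in the piece containing $p_i$, then $\dist(S(x),F)\ge2r$.
Such points $x$ form a subset of $B(z,r)$ of measure at least $cr^k$. They do not belong to
$Z(\tau r)$, because on this set $\dist(S(x),F)\le\d+r/2<2r$. The claim is proved.

Thus $\nu^k(Z)\le C\d^{\k'}$ with $\k'=\k'(A)\in(0,1)$. By the growth of $\nu$,
$$
\nu^{2m}\{(z,y):\ |S(z)-y|\le\d\}\le C\d\,\nu^k(Z)\le C\d^{1+\k'} .
$$
Take $\f\in C_0^\infty(B(0,1))$ with $\f\ge0$, $\widehat\f\ge0$, and $\widehat\f\ge1$ on $B(0,1)$. Then
$$
\int_{|\xi|\le R}|\widehat{g\nu}|^{2m}\,d\xi
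\le\int|\widehat{g\nu}(\xi)|^{2m}\,\widehat\f(\xi/R)\,d\xi
\le CR^2\,\nu^{2m}\{|S(z)-y|\le\d\}\le CR^{1-\k'} .
$$
In the same way,
$\int_{|\xi|\le R}|\widehat{g\nu}|^2\,d\xi\le CR^2\nu^2\{|z-y|\le\d\}\le CR$. H\"older's inequality
yields \eqref{f32} with $\k=\k'/(m-1)$.
\end{proof}

Let $u\subset F$ be a Borel set with $\diam u\le2b\le1$, and let $\nu_u=\nu|_u$. By \eqref{f13} and
\eqref{f32},
\begin{equation}\label{f33}
\int_{|\xi|\le R}|\widehat{g\nu_u}(\xi)|^4\,d\xi\le Cb^3R\,(bR)^{-\k},\qquad R\ge1/b,\quad |g|\le1 .
\end{equation}

\section{Estimates for the mass of a typical tube}

The exponent in Lemma \ref{le33} is small. We now show that for most lines joining two distant points
of $F$ it can be taken arbitrarily close to $1$. Statements of this type (``thin tubes''), and the idea
of raising the exponent step by step with the help of Furstenberg set estimates, are due to Orponen,
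Shmerkin and Wang \cite{OSW}. We need the exceptional pairs to have polynomially small measure, so we
give the argument.

Translating, we may assume that $F\subset B(0,1)$. We describe a line by its angle and its distance
from the origin, and use the corresponding metric on the set of lines meeting $B(0,2)$. Let $|P|_\d$
be the least number of balls of radius $\d$ covering a set $P$ of points or lines. A nonempty set $P$
is called a $(\d,s,K)$-set if
$$
|P\cap B(z,r)|_\d\le Kr^s|P|_\d\qquad\text{for all $z$ and all }r\ge\d .
$$
The following is the discretized Furstenberg set estimate \cite[Theorem 4.1]{RW}, in the case of a
one-dimensional set of points. It is stated in \cite{RW} in the equivalent language of dyadic squares
and tubes.

\begin{theoremA}
Let $0<s<1$ and $\e>0$. There are $\theta\in(0,1)$ and $\d_0>0$ such that the following holds for
$0<\d<\d_0$. Let $P\subset B(0,1)$ be a $(\d,1,\d^{-\theta})$-set, and for each $x\in P$ let $\LL(x)$
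be a $(\d,s,\d^{-\theta})$-set of lines through $x$. Then
$$
\bigg|\bigcup_{x\in P}\LL(x)\bigg|_\d\ge\d^{-(3s+1)/2+\e}.
$$
\end{theoremA}

We will produce such sets from measures as follows. Let $m$ be a measure on a set $X$ contained in
$B(0,1)$ or in the circle. Suppose that its total mass is $M\ge\d^{1/2}$, that $m(B(z,r))\le Kr^s$ for
$r\ge\d$, and that $\d$ is small. Then
\begin{equation}\label{f41}
X\text{ contains a }\big(\d,s,CKM^{-1}\log(1/\d)\big)\text{-set},
\end{equation}
provided that $M\le C$. Indeed, the cells of a $\d$-grid with mass less than $\d^3$ carry at most
$M/2$. Hence, for some $p>0$, the cells with mass in $[p,2p)$ carry at least $cM/\log(1/\d)$. It is
enough to take one point of $X$ in each of these cells.

Let $L_{xy}$ be the line through $x$ and $y$, and put
$$
\Omega=\{(x,y)\in F\times F:\ |x-y|\ge1/20\},\qquad m(x,y,w)=\nu\big(L_{xy}(w)\big).
$$

\begin{lemma}\label{le41}
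For every $s\in(0,1)$ there are $\alpha_s>0$ and $C_s$, depending only on $A$ and $s$, such that
\begin{equation}\label{f42}
\nu^2\{(x,y)\in\Omega:\ m(x,y,w)>w^s\}\le C_sw^{\alpha_s},\qquad 0<w\le1 .
\end{equation}
\end{lemma}

\begin{proof}
For $s<\k_0$ and small $w$ the set in \eqref{f42} is empty by Lemma \ref{le33}. We show that
\eqref{f42} for some $s\in(0,1)$ implies \eqref{f42} for every exponent $\s<(3s+1)/4$. This suffices,
since the iterates of $s\mapsto(3s+1)/4$ increase to $1$. In this proof the constants may also depend
on $s$ and $\s$.

Fix $\e>0$ with $2\s+2\e<(3s+1)/2$, and take $\theta$ from Theorem A. Put $a'=\theta/4$ and
$a=\frac12a'\min(\alpha_s,1)$. We claim that for small $\d$ the set
$$
H=\{(x,y)\in\Omega:\ m(x,y,\d)>\d^\s\}
$$
satisfies $\nu^2(H)\le\d^a$. Suppose not. Remove from $H$ the pairs for which $m(x,y,w)>w^s$ for some
$w=2^{-i}\le\d^{a'}$. By \eqref{f42}, they have measure at most $C\d^{2a}$. The remaining set $H'$
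has measure at least $\d^a/2$, and
\begin{equation}\label{f43}
m(x,y,w)\le C\d^{-a'}w^s\qquad\text{for all }(x,y)\in H',\ w>0 .
\end{equation}
(For $w\ge\d^{a'}/2$ we simply use $\nu(F)\le A$.)

Let $H'_x=\{y:(x,y)\in H'\}$ and $X=\{x\in F:\nu(H'_x)\ge\d^a/(4A)\}$. Then $\nu(X)\ge\d^a/(4A)$. By
\eqref{f41}, $X$ contains a $(\d,1,\d^{-\theta})$-set $P$.

Fix $x\in P$, and consider the image of $\nu|_{H'_x}$ under the map $y\mapsto L_{xy}$. Take a pencil
of lines through $x$ of aperture $w$ which contains some $L_{xy}$ with $y\in H'_x$. All points of $F$
on the lines of this pencil belong to $L_{xy}(w)$. By \eqref{f43}, the pencil has measure at most
$C\d^{-a'}w^s$. Since $a+a'\le\theta/2$, \eqref{f41} gives a $(\d,s,\d^{-\theta})$-set
$\LL(x)\subset\{L_{xy}:y\in H'_x\}$.

By Theorem A, there is a $\d$-separated family of lines $\LL$ such that
$$
\#\LL\ge c\,\d^{-(3s+1)/2+\e},\qquad \nu(L(\d))>\d^\s\quad\text{for all }L\in\LL .
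$$
On the other hand, two points $x,y\in F$ belong to $L(\d)$ for at most $C/(|x-y|+\d)$ lines
$L\in\LL$. Hence,
$$
\d^{2\s}\,\#\LL\le\sum_{L\in\LL}\nu(L(\d))^2\le C\iint\frac{d\nu(x)\,d\nu(y)}{|x-y|+\d}
\le C\log\frac1\d .
$$
For small $\d$ this contradicts the choice of $\e$.
\end{proof}

\section{Proof of Theorem \ref{th21}}

Let $k$ be a Schwartz function on $\R$ whose Fourier transform is supported in
$\{1/2\le|\tau|\le2\}$ and satisfies $\sum_{i\in\mathbb Z}\widehat k(2^{-i}\tau)=1$ for $\tau\ne0$.
The theorem will follow from the estimate
\begin{equation}\label{f51}
\|\rho*k_\d\|_1\le C\d^\g,\qquad 0<\d\le1 .
\end{equation}
It suffices to prove \eqref{f51} for small $\d$. We will replace $t(x,y)$ by a linear function on
squares of side slightly less than $\d^{1/2}$. This is a familiar device in the study of distance
sets, see for example \cite{KS}. Put
$$
b=\d^{3/5},\qquad w=\d^{2/5},\qquad \s=1-\frac\k2,\qquad \e=\frac\k6,
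$$
where $\k$ is the exponent in Lemma \ref{le34}. Note that $bw=\d$ and $b=w^{3/2}$.

A grid of side $b$ divides $U$ into pieces $u$, and $V$ into pieces $v$. By Lemma \ref{le31}, there
are at most $C/b$ nonempty pieces of each kind. We call a pair $(u,v)$ \emph{good} if
$\nu(u)\ge b^{1+\e}$, $\nu(v)\ge b^{1+\e}$, and there are points $x_{uv}\in u$, $y_{uv}\in v$ with
\begin{equation}\label{f52}
m(x_{uv},y_{uv},5w)\le(5w)^\s .
\end{equation}
We fix such points and set $t_{uv}=t(x_{uv},y_{uv})$. Clearly, $|t_{uv}|\le20$. By Lemma \ref{le41},
\begin{equation}\label{f53}
\sum_{(u,v)\text{ not good}}\nu(u)\nu(v)\le C\big(b^\e+w^{\alpha_\s}\big).
\end{equation}
Define
$$
e_u(t)=\int_{1/(2\d)}^{40/\d}|\widehat{\nu_u}(-rt,r)|^4\,dr,
$$
and define $e_v(t)$ in the same way.

\begin{lemma}\label{le51}
For every $u$,
\begin{equation}\label{f54}
\sum_{v:\ (u,v)\text{ good}}e_u(t_{uv})\le Cb^{2-\e}w^{\k/2}.
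\end{equation}
The same is true with the roles of $u$ and $v$ interchanged.
\end{lemma}

\begin{proof}
Divide $[-20,20]$ into intervals $I$ with $w/2\le|I|\le w$. Suppose that $(u,v_0)$ is good and
$t_{uv_0}\in I$. Let $L$ be the line through $x_{uv_0}$ and $y_{uv_0}$. If $(u,v)$ is good and
$t_{uv}\in I$, then $v\subset L(w+4b)\subset L(5w)$. By \eqref{f52} and the lower bound for $\nu(v)$,
\begin{equation}\label{f55}
\#\{v:\ (u,v)\text{ good},\ t_{uv}\in I\}\le Cw^\s b^{-1-\e}.
\end{equation}

Next we check that $e_u$ varies at the scale $w$. Fix $a\in u$, put $g(x)=(x_1-a_1)/(2b)$, and let
$$
\Phi(\xi)=\int_ue^{-i\xi\cdot(x-a)}\,d\nu(x),\qquad
\Psi(\xi)=\int_ue^{-i\xi\cdot(x-a)}g(x)\,d\nu(x).
$$
Then $|\Phi|=|\widehat{\nu_u}|$, $|\Psi|=|\widehat{g\nu_u}|$, $|\partial\Phi/\partial\xi_1|=2b|\Psi|$,
and $|g|\le1$ on $u$. Since $rb\le40/w$ in the integral defining $e_u$,
$$
|e_u'(t)|\le\frac Cw\int_{1/(2\d)}^{40/\d}\big(|\Phi|^4+|\Psi|^4\big)(-rt,r)\,dr .
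$$
We use the inequality $\sup_Ie_u\le|I|^{-1}\int_Ie_u+\int_I|e_u'|$ and the change of variables
$\xi=(-rt,r)$, for which $d\xi=r\,dr\,dt$. This gives
$$
\sum_I\sup_Ie_u\le\frac{C\d}w\int_{|\xi|\le C/\d}\big(|\Phi|^4+|\Psi|^4\big)\,d\xi
\stackrel{\eqref{f33}}{\le}\frac{C\d}w\cdot\frac{b^3}\d\,w^\k=Cb^3w^{\k-1}.
$$
Multiplying by the bound in \eqref{f55}, we get \eqref{f54}.
\end{proof}

Let $\rho_{uv}$ be the image of $\nu_u\times\nu_v$ under $t(x,y)$, so that $\rho=\sum\rho_{uv}$.

\begin{lemma}\label{le52}
If $(u,v)$ is good, then
\begin{equation}\label{f56}
\|\rho_{uv}*k_\d\|_1\le Cb^{1/2}e_u(t_{uv})^{1/4}e_v(t_{uv})^{1/4}+C\d^{1/5}\nu(u)\nu(v).
\end{equation}
\end{lemma}

\begin{proof}
Write $t=t_{uv}$, and let $d\in[1/20,1]$ be the first coordinate of $x_{uv}-y_{uv}$. For $x\in u$ and
$y\in v$ we have $|\pi_t(x-y)|\le Cb$ and $|x_1-y_1-d|\le2b$. Therefore
$$
t(x,y)=t+\frac{\pi_t(x-y)}{x_1-y_1}=t+\frac{\pi_t(x-y)}d+O(b^2).
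$$
Let $\rho'$ be the image of $\nu_u\times\nu_v$ under $(x,y)\mapsto t+\pi_t(x-y)/d$. Then
$$
\|(\rho_{uv}-\rho')*k_\d\|_1\le C\,\frac{b^2}\d\,\nu(u)\nu(v)=C\d^{1/5}\nu(u)\nu(v).
$$
The measure $\rho'$ lives on an interval of length $Cb$, and $\int_{|s|>b}|k_\d(s)|\,ds\le C\d/b$. By
the Cauchy--Schwarz inequality,
$$
\|\rho'*k_\d\|_1\le Cb^{1/2}\|\rho'*k_\d\|_2+C\d^{2/5}\nu(u)\nu(v).
$$
Finally, $|\widehat{\rho'}(\tau)|=|\widehat{\nu_u}(-rt,r)|\,|\widehat{\nu_v}(-rt,r)|$ with $r=\tau/d$.
Plancherel's theorem gives $\|\rho'*k_\d\|_2^2\le Ce_u(t)^{1/2}e_v(t)^{1/2}$, and \eqref{f56} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th21}]
There are at most $Cb^{-2}$ good pairs. By Lemma \ref{le51}, each of the sums $\sum e_u(t_{uv})$ and
$\sum e_v(t_{uv})$ over all good pairs is at most $Cb^{1-\e}w^{\k/2}$. By H\"older's inequality,
\begin{align*}
\sum_{(u,v)\text{ good}}b^{1/2}e_u(t_{uv})^{1/4}e_v(t_{uv})^{1/4}
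&\le Cb^{1/2}\cdot b^{-1}\cdot\big(b^{1-\e}w^{\k/2}\big)^{1/2}\\
&=Cb^{-\e/2}w^{\k/4}=Cw^{\k/8}.
\end{align*}
Together with \eqref{f53} and \eqref{f56}, this proves \eqref{f51} with some $\g=\g(A)\in(0,1)$.

We have $\rho=\rho*k^0+\sum_{i\ge1}\rho*k_{2^{-i}}$ with a Schwartz function $k^0$. By \eqref{f51},
the series converges in $L^1$, so $\rho$ has a density $f$. Bernstein's inequality gives
$\|(\rho*k_\d)'\|_1\le C\d^{\g-1}$. Hence,
$$
\|f(\cdot+h)-f\|_1\le C\sum_{i\ge0}2^{-\g i}\min(1,2^i|h|)\le C|h|^\g . \qedhere
$$
\end{proof}

\section{Injective projections: proof of Theorems \ref{th22} and \ref{th23}}

Let $(F,\mu)$ and $\l$ be as in Theorem \ref{th22}. For $j\ge0$ denote by $\mathcal W_j$ the set of
ordered pairs $(Q,Q')$ of dyadic squares of side $2^{-j}$, both meeting $F$, such that
$$
x_1-y_1\ge2^{-j},\qquad|x-y|\le20\cdot2^{-j}\qquad\text{for all }x\in\overline Q,\ y\in\overline{Q'} .
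$$
By Lemma \ref{le31}, $\#\mathcal W_j\le C2^j$. Let $\rho_{QQ'}$ be the image of
$\nu|_Q\times\nu|_{Q'}$ under $t(x,y)$.

\begin{lemma}\label{le61}
For $(Q,Q')\in\mathcal W_j$ and $0<h\le1$,
\begin{equation}\label{f61}
\int\rho_{QQ'}([t-h,t+h])\,d\l(t)\le C4^{-j}h^{1+\g/2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\rho=\rho_{QQ'}$. We use \eqref{f13} with $F'=F\cap(\overline Q\cup\overline{Q'})$ and
$\ell=\min(1,20\cdot2^{-j})$. Magnification does not change slopes. So, by Theorem \ref{th21}, $\rho$
has a density $f$ with
\begin{equation}\label{f62}
\|f(\cdot+s)-f\|_1\le C4^{-j}|s|^\g .
\end{equation}
Every point of $\supp\rho$ is the slope of a line through two distinct points of $F$, since
$F\cap\overline Q$ and $F\cap\overline{Q'}$ are disjoint compact sets. Thus $\supp\rho$ does not meet
$G(F)$.

Take an even Schwartz function $\f\ge0$ such that $\f\ge1$ on $[-1,1]$ and $\widehat\f$ has compact
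support. Put $K=\f-\f_{1/2}$. If $t\in G(F)$, then $(\rho*\f_r)(t)\to0$ as $r\to0$. Hence,
\begin{equation}\label{f63}
\rho([t-h,t+h])\le h\,(\rho*\f_h)(t)=h\sum_{i\ge0}(f*K_{2^{-i}h})(t),\qquad t\in G(F).
\end{equation}
Since $\int K=0$, \eqref{f62} yields $\|f*K_r\|_1\le C4^{-j}r^\g$. Let $\psi$ be a Schwartz function
with $\widehat\psi=1$ on the support of $\widehat K$. Then $K_r=K_r*\psi_r$, and the assumption on $\l$
gives
$$
\int|f*K_r|\,d\l\le\|f*K_r\|_1\,\sup_s\int|\psi_r(t-s)|\,d\l(t)\le C4^{-j}r^{\g}\cdot r^{-\g/2}.
$$
Integrating \eqref{f63}, we obtain \eqref{f61}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th22}]
Let $\chi$ be the indicator function of $[0,1]$. For $|t|\le1$ and $0<\d<1$,
\begin{equation}\label{f64}
\|(\pi_t\nu)*\chi_\d\|_2^2\le\frac1\d\,\nu^2\{(x,y):\ |\pi_t(x-y)|\le\d\}.
\end{equation}
Consider a pair $(x,y)\in F\times F$ counted on the right. If $|x_1-y_1|\le6\d$, then $|x-y|\le13\d$.
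Such pairs have measure at most $C\d$.

Otherwise we may assume by symmetry that $x_1-y_1>6\d$. Choose $j$ with
$3\cdot2^{-j}\le x_1-y_1<6\cdot2^{-j}$. Then $j\ge2$, $2^j\d<1$, and $|t(x,y)-t|\le2^j\d$. In
particular, $|t(x,y)|\le2$ and $|x-y|<14\cdot2^{-j}$. Hence the dyadic squares of side $2^{-j}$
containing $x$ and $y$ form a pair from $\mathcal W_j$. Now \eqref{f64} gives
$$
\|(\pi_t\nu)*\chi_\d\|_2^2\le C+\frac2\d\sum_{j:\ 2^j\d<1}\ \sum_{(Q,Q')\in\mathcal W_j}
\rho_{QQ'}\big([t-2^j\d,\,t+2^j\d]\big).
$$
By Lemma \ref{le61},
$$
\int\|(\pi_t\nu)*\chi_\d\|_2^2\,d\l(t)\le C+C\sum_{j:\ 2^j\d<1}(2^j\d)^{\g/2}\le C .
$$
We let $\d\to0$ along a sequence. Fatou's lemma and the weak compactness of balls in $L^2$ yield
\eqref{f22}.

The function $t\mapsto\|\pi_t\nu\|_2$ is lower semicontinuous, so the set in \eqref{f23} is Borel. If
its dimension exceeded $1-\g/2$, then by Frostman's lemma it would carry a nonzero measure $\l$ with
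$\l(I)\le|I|^{1-\g/2}$. This contradicts \eqref{f22}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th23}]
Let $\mu=\HH^1|_E$. We have $\limsup_{r\to0}\mu(B(x,r))/(2r)\le1$ for $\mu$-almost all $x$
\cite[Theorem 6.2]{M}. Hence there are $A$, $r_0>0$ and a compact set $F\subset E$ with $\HH^1(F)>0$
and $\diam F\le r_0/10$, such that both inequalities in \eqref{f12} hold for $x\in F$ and
$0<r\le r_0$. After a dilation, $(F,\mu)$ is admissible and $\nu=\HH^1|_F$.

We check that $F$ is purely unrectifiable. Suppose that $\HH^1(F\cap\Gamma)>0$ for a $C^1$ curve
$\Gamma$. Let $x\in F$ be a density point of $F\cap\Gamma$ in $\Gamma$, and let $L$ be the tangent at
$x$. For each fixed $w>0$ and all small $r$ we have $\nu(B(x,r)\cap L(wr))\ge r$. But by \eqref{f13}
and Lemma \ref{le33}, this measure is at most $Cw^{\k_0}r$. For small $w$ we get a contradiction.

By Besicovitch's theorem, $\pi_t(F)$ has zero length for almost all $t$. For these $t$ the nonzero
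measure $\pi_t\nu$ is singular, and so $\|\pi_t\nu\|_2=\infty$. Now \eqref{f23} shows that $G(F)$ has
zero length. Thus $F$ spans almost every slope in $[-1,1]$. Interchanging the coordinates, we obtain
the same for the remaining directions.
\end{proof}

\section{Applications}

A compact set $E$ with more than one point is \emph{Ahlfors regular} if $\HH^1(E\cap B(x,r))/r$ lies
between two positive constants for $x\in E$ and $0<r\le\diam E$. We call $E$ \emph{uniformly non-flat}
if there is $\eta_0>0$ such that, for the same $x$ and $r$, the set $E\cap B(x,r)$ is not contained in
$L(\eta_0r)$ for any line $L$.

\begin{corollary}\label{co71}
Let $E$ be Ahlfors regular and uniformly non-flat.
\begin{itemize}
\item[(i)] For almost every direction, the projection along it is not one-to-one on any nonempty
relatively open subset of $E$.
\item[(ii)] The directions along which the projection of $E$ is one-to-one and has zero length form a
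set of Hausdorff dimension at most $1-c$. Here $c>0$ depends only on $\eta_0$ and the constants of
regularity.
\end{itemize}
\end{corollary}

\begin{proof}
Given $x\in E$, a small $r$ and a line $L$, take $y\in E\cap B(x,r/2)$ with $\dist(y,L)>\eta_0r/2$.
Integrating over $B(y,\eta_0r/4)$, we see that $\beta_\mu(x,r)\ge1/A$ for $\mu=\HH^1|_E$, where $A$
depends only on the constants of $E$. To get (i), apply Theorem \ref{th23} to the sets of a countable
base of $E$. To get (ii), apply \eqref{f23} to a magnified piece $F=E\cap B(x,r)$ and to its
reflection in the diagonal.
\end{proof}

\begin{corollary}\label{co72}
Let $E$ be a self-similar set of similarity dimension one which satisfies the open set condition and
does not lie on a line. Then $D(E)$ has full measure. If one of the similarities involves a rotation
by an irrational multiple of $\pi$, then $\dim_H(S^1\setminus D(E))<1$.
\end{corollary}

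\begin{proof}
The set $E$ is Ahlfors regular \cite{H}. It is uniformly non-flat, since $E\cap B(x,r)$ contains a
similar copy of $E$ of diameter comparable to $r$. In the presence of an irrational rotation every
orthogonal projection of $E$ has zero length, by a theorem of Ero\u{g}lu \cite{E} (see also
\cite{F}). It remains to use Corollary \ref{co71}.
\end{proof}

Next we consider the Cantor sets studied by Chang, D\k{a}browski and Del Nin \cite{CDD}. Let
$r_{n+1}\le r_n/3$. We start with a disc of radius $r_0$. Each disc of radius $r_n$ is replaced by four
internally tangent discs of radius $r_{n+1}$ whose centers are the vertices of a square. The square
may be rotated by any angle, and the angle may vary from disc to disc. Let $K$ be the limit set.

\begin{corollary}\label{co73}
If the numbers $4^nr_n$ lie between two positive constants, then $D(K)$ has full measure for every
choice of the rotations.
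\end{corollary}

\begin{proof}
The set $K$ is Ahlfors regular. The centers of four sibling discs form a square of side at least
$\frac{2\sqrt2}3r_n$, and the discs have diameter at most $\frac23r_n$. So one of them is at distance
at least $r_n/10$ from any given line. Hence $K$ is uniformly non-flat.
\end{proof}

Unlike self-similar sets generated by homotheties, the sets in Corollary \ref{co71} may omit some
directions.

\begin{proposition}\label{pr74}
There is an Ahlfors regular uniformly non-flat set which does not span the vertical direction.
\end{proposition}

\begin{proof}
Put $\ell_0=1$ and $\ell_{n+1}=(1-2^{-n-1})\ell_n/4$, and start with the unit square. Divide each
square of side $\ell_n$ into $4\times4$ cells. Choose the cells in the positions $(1,2)$, $(2,4)$,
$(3,1)$, $(4,3)$, and replace them by concentric closed squares of side $\ell_{n+1}$. The numbers
$4^n\ell_n$ are bounded below, and the chosen cells are separated. Hence the limit set is Ahlfors
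regular. The centers of these cells form a square of side $\sqrt5\,\ell_n/4$, while the cells have
diameter $\sqrt2\,\ell_n/4$. So the limit set is uniformly non-flat. Distinct squares of one
generation have disjoint projections onto the horizontal axis, and therefore no vertical line meets
the limit set twice.
\end{proof}

\noindent{\bf Remark.} Theorem \ref{th23} reduces the question of D\k{a}browski to sets for which
$\liminf_{r\to0}\beta_\mu(x,r)=0$ almost everywhere. Our argument does not cover them, because
\eqref{f21} fails for flat measures. For example, take two horizontal segments at distance one from
each other, both with the density $1+\cos Nx_1$. The corresponding directions are distributed with a
density whose oscillation at the scale $1/N$ does not tend to zero as $N\to\infty$. A purely
unrectifiable set may resemble this configuration at infinitely many scales.

\end{document}
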